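\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\newcommand{\iCat}{\mathsf{Cat}}
\newcommand{\iBim}{\mathsf{Bim}}
\newcommand{\iGr}{\mathsf{Gr}}
\newcommand{\iB}{\mathsf{B}}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\llar}{\longleftarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Col}{Col}
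\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\colim}{colim}

\title[Comma categories and the cotangent complex]{Comma categories and the cotangent complex of an enriched category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz, Nuiten and Prasma identified the spectrum objects over an enriched category with the spectrum objects over its mapping bimodule, and computed the cotangent complex in these terms. We deduce both results from one construction. Every bimodule has a comma category, and after stabilization this gives an inverse, up to a shift, to the forgetful functor from categories to bimodules. The cotangent complex is then read off from the universal property of the comma category. The proof uses no operads, and it removes the differentiability and compactness hypotheses from the theorem.
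\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quillen~\cite{Qui67} proposed to define the cohomology of an object $A$ in a homotopy theory $\M$ by linearizing the objects over $A$. In the spectral form of this idea~\cite[\S 7.3]{Lur17}, the coefficients are the spectrum objects in $\M_{/A}$. They form the \textbf{tangent category} $\T_A\M$, and cohomology is corepresented there by the suspension spectrum $L_A$ of $\id_A$, the \textbf{cotangent complex}. To compute with this theory one needs concrete descriptions of $\T_A\M$ and of $L_A$.

For enriched categories such descriptions were found by Harpaz, Nuiten and Prasma. They show, for instance, that the Quillen cohomology of a dg-category is its shifted Hochschild cohomology, and that the Quillen cohomology of an $\infty$-category is computed by a limit over its twisted arrow category. The purpose of this paper is to give a short proof of their main theorem~\cite{HNP18}, in the following form.

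\begin{thm}[{see \S\ref{s:main}}]\label{t:main}
Let $\bS$ be a combinatorial symmetric monoidal model category in which all objects are cofibrant and weak equivalences are closed under filtered colimits. Let $\T\bS \lrar \bS$ be its tangent bundle and let $\C$ be a fibrant $\bS$-enriched category.
\begin{enumerate}[(1)]
\item There is a Quillen equivalence, natural in $\C$, between $\T_\C\Cat_\bS$ and the model category $\Fun^{\bS}_{/\bS}(\C^{\op}\otimes\C,\T\bS)$ of enriched lifts to $\T\bS$ of the mapping object functor $h_\C\colon \C^{\op}\otimes\C \lrar \bS$.
\item This equivalence carries $L_\C$ to the desuspension of the lift
\[ \C^{\op}\otimes\C \xrightarrow{\ h_\C\ } \bS \xrightarrow{\ \Sigma^\infty_{\int}\ } \T\bS . \]
\end{enumerate}
\end{thm}

These hypotheses are weaker than those of~\cite[\S 3.1]{HNP18}, where $\bS$ is also required to be excellent and differentiable and to have a homotopy compact unit.

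Here is the idea. Write $h = h_\C$. The mapping objects of a category $\D$ under $\C$ form a $\C$-bimodule $G\D$ under $h$. In the other direction, a bimodule $M$ over $h$ determines a category $KM$ over $\C$. Informally, an object of $KM$ is an object $x \in \C$ with a lift $m \in M(x,x)$ of $\id_x$, and a morphism $(x,m) \to (y,n)$ is a pair $u,v\colon x \to y$ with a homotopy $nu \sim vm$ in $M(x,y)$. A section of $KM \to \C$ is a natural choice of such lifts, that is, a section of $M \to h$. If $M$ is equipped with a section, the morphisms between the chosen objects form the bimodule $h\times_M h = \Omega M$. Finally, $KG\D$ consists of endomorphisms in $\D$ while $\Omega\D$ consists of automorphisms, and the two agree near the identities. So on spectrum objects both $GK$ and $KG$ are the loop functor. This gives~(1), and the description of sections gives~(2).

To make this precise we need \textbf{arrow categories} in the homotopy theory of enriched categories. We construct them in \S\ref{s:arrow}, and the only calculation required is that finitely many cylinders glued end to end form a cylinder. The rest of the proof, in \S\ref{s:tangent}, is a manipulation of pullbacks.

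\subsection{Relation to other work}\label{s:previous}

The proof in~\cite{HNP18} has three parts. Categories with a fixed set of objects are treated by the comparison theorem of~\cite{HNP19b}, which rests on a filtration of free algebras over an enveloping operad. The objects are then allowed to vary, for which $\Cat_\bS$ is first shown to be differentiable. The cotangent complex is computed separately, using suspension spectrum models, the invertibility hypothesis, and the theorem that tensoring with an enriched category preserves homotopy colimits~\cite[Theorem A.3.5.14]{Lur09}. The later papers~\cite{Hoa20} and~\cite{HNP20} build on parts of that proof. We use none of these results. We do need the last one for the category $[1]$, and we prove that case directly. Thus the existence of arrow categories is not new (see also~\cite{Toe07} for dg-categories). The functor $G$, the use of collages, and the observation that looping disregards additional objects are taken from~\cite{HNP18}. For $\infty$-categories, an informal description resembling that of $KM$ is given in~\cite[\S 3.3]{HNP18} as a consequence of the theorem.

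Our method has two close precedents. Heuts and Land~\cite[\S 2.2]{HL24}, starting from~\cite[Corollary 5.2.2.13]{Lur17}, show that the forgetful functor from augmented algebras to pointed augmented objects and the right adjoint of the bar construction compose to loop functors. Proposition~\ref{p:K} follows this pattern, but with a varying set of objects, which is what makes the cotangent complex visible. Harpaz, Nikolaus and Saunier~\cite{HNS24} describe the tangent categories of the $\infty$-category of stable $\infty$-categories through the category $\mathrm{Lace}(\C,M)$ of objects $x$ with a point of $M(x,x)$. Our $K$ is an unstable, enriched counterpart of their construction.

Homotopies between monoid maps were compared with bimodule maps by Dwyer and Hess~\cite{DH12}, and the construction in Lemma~\ref{l:free} is akin to the cylinder of Baues and Lemaire~\cite{BL77}. For algebras in a stable category, the relation between the cotangent complex and the diagonal bimodule appears in~\cite{Fra13} and~\cite[Theorem 7.3.5.1]{Lur17}.

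\section{Arrow categories of enriched categories}\label{s:arrow}

From now on $\bS$ is as in Theorem~\ref{t:main}. In \S\ref{s:setup} we list the foundational results that we quote and introduce notation. In \S\ref{s:transformations} we construct arrow categories and compute their mapping objects.

\subsection{Enriched categories and bimodules}\label{s:setup}

For a left proper combinatorial model category $\M$ and $A \in \M$, let $\M_{A//A}$ be the category of objects over $A$ equipped with a section. The \textbf{tangent model category} $\T_A\M$ is the left Bousfield localization of the projective model structure on $(\M_{A//A})^{\NN\times\NN}$ whose local objects are the $\Omega$-spectra. These are the diagrams which are weakly zero off the diagonal and have homotopy Cartesian diagonal squares. Quillen adjunctions between such pointed model categories prolong levelwise to spectra~\cite[\S 2.1]{HNP19a}. We rely on the following standard results.

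\begin{enumerate}
\item[(R1)] The $\infty$-category $\M_\infty$ underlying a combinatorial model category is presentable, and $(\M^I)_\infty \simeq \Fun(I,\M_\infty)$ for every small category $I$ \cite[Propositions 1.3.4.22 and 1.3.4.25]{Lur17}. Quillen adjunctions induce adjunctions of $\infty$-categories~\cite[Proposition 1.5.1]{Hin16}. If $\M$ is left proper, then $\M_{A/}$ presents $(\M_\infty)_{A/}$. If moreover $A$ is fibrant, then $\M_{/A}$, $\M_{A//A}$ and $\T_A\M$ present $(\M_\infty)_{/A}$, its pointed objects and its spectrum objects, respectively~\cite[\S 3.3]{HNP19a}. In particular, $L_A$ corepresents $E \mapsto \Map_{/A}(A,\Omega^\infty E)$.

\item[(R2)] The category $\Cat_\bS$ has a left proper combinatorial model structure \cite[Proposition A.3.2.4]{Lur09}. A functor is a weak equivalence if it is one on mapping objects and is essentially surjective on homotopy categories. The cofibrations are generated by adjoining an object and by freely enlarging a mapping object along a cofibration of $\bS$. Consequently cofibrations are injective on objects, and (trivial) fibrations are (trivial) fibrations on mapping objects.

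\item[(R3)] The monoids in a combinatorial monoidal model category with all objects cofibrant form a combinatorial model category, whose weak equivalences and fibrations are the underlying ones. The forgetful functor preserves geometric realizations on underlying $\infty$-categories. See~\cite{SS00} and \cite[Proposition 4.1.8.3 and Lemma 4.1.8.13]{Lur17}.
\end{enumerate}

We write underlying $\infty$-categories in sans serif, so that $\iCat = (\Cat_\bS)_\infty$. A functor preserving weak equivalences keeps its name on underlying $\infty$-categories. Limits and colimits are $\infty$-categorical unless they are called strict. The symbol $\Map$ denotes a mapping space, while $\A(x,y)$ denotes a mapping object of an enriched category $\A$.

\subsubsection*{Graphs}
We regard a set $X$ as a discrete enriched category. An \textbf{$X$-graph} is an object of $\Gr_X = \bS^{X\times X}$. The product
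\[ (V\cdot W)(x,z) = \coprod_{y \in X} V(x,y)\otimes W(y,z) \]
makes $\Gr_X$ a monoidal model category as in (R3), whose monoids form the category $\Cat_X$ of enriched categories with object set $X$. The free category on $V$ is $TV = \coprod_{n\geq 0}V^n$. The inclusion $\Cat_X \to (\Cat_\bS)_{X/}$ preserves weak equivalences, and it is left Quillen because its right adjoint pulls mapping objects back to $X$. Hence $\iCat_X \to \iCat$ preserves pushouts and geometric realizations.

\subsubsection*{Bimodules}
Let $\Bim(\A) = \Fun^\bS(\A^{\op}\otimes\A,\bS)$, with the projective model structure. This structure exists and is left proper because all objects of $\bS$ are cofibrant. Two functors $f,g\colon \A \to \E$ give a bimodule $\E(f,g) = \E(f-,g-)$, and we put $h_\A = \A(\id,\id)$. The functor
\[ G\colon (\Cat_\bS)_{\A/} \lrar \Bim(\A)_{h_\A/}, \qquad G(s\colon \A\to\D) = \D(s,s), \]
is the forgetful functor of the introduction.

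The \textbf{collage} $\Col(M)$ of an $(\A,\A')$-bimodule $M$ is obtained from $\A \sqcup \A'$ by taking $M(x,y)$ as the mapping object from $x \in \A$ to $y\in\A'$. A functor $\Col(M) \to \E$ consists of functors $f\colon\A \to \E$ and $g\colon\A'\to\E$ and a bimodule map $M \to \E(f,g)$. For $\A'=\A$ this gives a Quillen adjunction
\begin{equation}\label{e:collage}
\Col\colon \Bim(\A) \rightleftarrows (\Cat_\bS)_{\A\sqcup\A/}
\end{equation}
with right adjoint $(\E,f,g)\mapsto\E(f,g)$. Both functors preserve weak equivalences, and the unit is an isomorphism. We set
\[ H\A = \Col(h_\A) = \A\otimes[1]. \]
The functor $H$ preserves weak equivalences. A functor $H\A\to\E$ is a natural transformation $\theta\colon f\Rightarrow g$, and the identity transformation gives a projection $H\A \to \A$. Note that $G$ preserves weak equivalences and is right Quillen, its left adjoint being the strict pushout $M \mapsto \A\sqcup_{H\A}\Col(M)$.

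\subsection{Natural transformations and arrow categories}\label{s:transformations}

If $\E$ is a category under $H\A$, composition with $\theta\colon f\Rightarrow g$ gives a cospan of $\A$-bimodules under $h_\A$,
\[ \psi(\E) = \big[\,\E(f,f) \lrar \E(f,g) \llar \E(g,g)\,\big]. \]
The functor $\psi$ preserves weak equivalences. Writing $\underline{M}$ for the constant cospan at $M$, we have $\psi(H\D) = \underline{G\D}$ for every $\D$ under $\A$. The next proposition says that arrow categories exist and that their morphisms are homotopy commutative squares.

\begin{pro}\label{p:arrow}\leavevmode
\begin{enumerate}[(1)]
\item The functor $H\colon \iCat\to\iCat$ has a right adjoint $\Ar$. We write $\ev_0,\ev_1\colon \Ar\E\to\E$ for the maps induced by the two inclusions $\A \to H\A$.
\item Let $\E \in \iCat_{H\C/}$, so that $\Ar\E$ lies under $\C$ by adjunction. Then there is a Cartesian square in $\iBim(\C)_{h_\C/}$, natural in $\E$,
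\[ \xymatrix@C=3pc{
G(\Ar\E) \ar[r]^-{G(\ev_1)}\ar[d]_{G(\ev_0)} & \E(g,g)\ar[d] \\
\E(f,f)\ar[r] & \E(f,g).
} \]
\end{enumerate}
\end{pro}

Both parts follow from a description of the natural transformations between functors out of a free category. In the following lemma $\A = X$ is discrete, and we view $\psi(\E)$ simply as a cospan of $X$-graphs.

\begin{lem}\label{l:free}
Let $V$ be an $X$-graph and $\E \in \iCat_{HX/}$. Applying $\psi$ and restricting along $\underline{V}\to\underline{TV} = \psi(HTV)$ gives an equivalence
\[ \Map_{HX/}(HTV,\E) \xrightarrow{\ \simeq\ } \Map(\underline{V},\psi(\E)) \simeq \Map(V,\lim\psi(\E)). \]
In particular, $HT\colon \iGr_X\to\iCat_{HX/}$ is a left adjoint.
\end{lem}

\begin{proof}
Give cospans of graphs the projective model structure. Then $\psi$ is right Quillen. Its left adjoint $\lambda$ sends $V\to Z\leftarrow V'$ to the collage of the $(TV,TV')$-bimodule $N$ defined by the strict pushout
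\[ \xymatrix{
TV\cdot(V\sqcup V')\cdot TV' \ar[r]\ar[d] & TV\cdot TV'\ar[d] \\
TV\cdot Z\cdot TV'\ar[r] & N,
} \]
whose top map multiplies $V$ into the left factor and $V'$ into the right factor. Indeed, a bimodule map $N\to\E(f,g)$ is a family of arrows $\theta_x\colon fx\to gx$ together with a map $Z\to\E(f,g)$ which is given on $V$ and $V'$ by composition with $\theta$.

Now take $V'=V$ and factor the fold map as a cofibration $V\sqcup V\to Z$ followed by a weak equivalence $Z\to V$. Then $Q = [V\to Z\leftarrow V]$ is a cofibrant replacement of $\underline{V}$. So it suffices to show that the functor $\lambda(Q)\to HTV$ adjoint to $Q\to\underline{V}\to\psi(HTV)$ is a weak equivalence. This functor is the identity on the two copies of $TV$, which leaves the map $N\to TV$.

Decompose this map by word length into maps $N_n\to V^n$, counting $Z$ as one letter. The graph $N_n$ is obtained from the $n+1$ graphs $V^k\cdot V^{n-k}$, $0\le k\le n$, by attaching for each $1\le k\le n$ the cylinder $V^{k-1}\cdot Z\cdot V^{n-k}$ between those numbered $k-1$ and $k$. That is, $N_n$ consists of $n$ cylinders on $V^n$ glued end to end. Since all graphs are cofibrant, the inclusion of an end into any of these cylinders is a trivial cofibration. Attaching them one at a time shows that the inclusion $V^n\to N_n$ at $k=0$ is a trivial cofibration. Its retraction $N_n\to V^n$ is therefore a weak equivalence.
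\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:arrow}]
(1) As $\iCat$ is presentable, it is enough to show that $H$ preserves coproducts and pushouts. Coproducts are disjoint unions, so they are preserved.

Consider first a span $(\A_i)$ in $\Cat_X$. Its pushout may be formed in $\iCat_X$. By (R3), geometric realizations in $\iCat_X$ are computed on mapping objects. This has two consequences. First, $H\colon\iCat_X\to\iCat_{X\sqcup X}$, and hence $H\colon\iCat_X\to\iCat$, preserves geometric realizations. Second, $(\A_i)$ is the geometric realization of its standard resolution $(T^{\bullet+1}\A_i)$, since that resolution is split on underlying graphs. So we need only treat each span $(T^{n+1}\A_i)$. This is the image under $T$ of a span of graphs. Its pushout is preserved by $H$ because both $T$ and, by Lemma~\ref{l:free}, $HT$ preserve pushouts.

A general span can be represented by a span $(\A_i)$ of cofibrations. The sets $X_i = \Ob\A_i$ then inject into their pushout $X$. Adding isolated objects gives a span in $\Cat_X$,
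\[ \A_i' = \A_i\sqcup_{X_i}X = \A_i\sqcup(X\smallsetminus X_i). \]
The pushouts defining $X$ and the $\A_i'$ are taken along inclusions of coproduct summands, so they are pushouts in $\iCat$ and $H$ preserves them. By interchange of colimits, the maps $\colim\A_i\to\colim\A_i'$ and $\colim H\A_i\to\colim H\A_i'$ are equivalences. This reduces us to the previous case.

(2) The counit $H(\Ar\E)\to\E$ is a map under $H\C$ which restricts to $\ev_0$ and $\ev_1$ on the two copies of $\Ar\E$. Applying $\psi$ gives a map $\underline{G(\Ar\E)}\to\psi(\E)$, which is the required square. We may test whether it is Cartesian on underlying $X$-graphs, where $X=\Ob\C$. For an $X$-graph $V$, the map induced by the square is the composite
\begin{align*}
\Map(V,G(\Ar\E)) &\simeq \Map_{X/}(TV,\Ar\E)\\
&\simeq\Map_{HX/}(HTV,\E)\lrar\Map(V,\lim\psi(\E)),
\end{align*}
and this is an equivalence by Lemma~\ref{l:free}.
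\end{proof}

\section{Tangent categories and cotangent complexes}\label{s:tangent}

We now fix a fibrant enriched category $\C$ and abbreviate $h=h_\C$ and $\iB = \iBim(\C)$. In \S\ref{s:comma} we construct the functor $K$, and in \S\ref{s:main} we pass to spectrum objects and deduce Theorem~\ref{t:main}.

\subsection{The comma category of a bimodule}\label{s:comma}

Since $G\C=h$, the functor $G$ induces a limit preserving functor $\iCat_{\C//\C}\to\iB_{h//h}$. The loop functors of these two pointed $\infty$-categories are $\Omega\D=\C\times_\D\C$ and $\Omega M=h\times_Mh$.

\begin{pro}\label{p:K}
There is a limit preserving functor $K\colon\iB_{/h}\to\iCat_{/\C}$, together with
\begin{enumerate}[(1)]
\item a natural equivalence $\Map_{/\C}(\C,KM)\simeq\Map_{/h}(h,M)$ for $M\in\iB_{/h}$;
\item a natural equivalence $GKM\simeq\Omega M$ for $M\in\iB_{h//h}$;
\item a natural map $\gamma\colon\Omega\D\to KG\D$ for $\D\in\iCat_{\C//\C}$, such that $G(\gamma)$ is an equivalence.
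\end{enumerate}
In (2) and (3), $K$ denotes the induced functor on pointed objects.
\end{pro}

To construct $K$, define the \textbf{comma category} of two functors $f,g\colon\C\to\E$ by
\[ (f\downarrow g) = \C\times_\E\Ar\E\times_\E\C\ \in\ \iCat_{/\C\times\C}, \]
using $f$ and $\ev_0$ on the left and $\ev_1$ and $g$ on the right. For $M\in\iB$, let $JM$ be the comma category of the two inclusions $\C\to\Col(M)$.

If $\E$ lies under $H\C$, the diagram defining $(f\downarrow g)$ lies under $\C$. This gives a map $\C\to(f\downarrow g)$ over the diagonal of $\C$, natural in $\E$. For $\E=H\C = \Col(h)$ we denote it by $\iota\colon\C\to Jh$.

\begin{lem}\label{l:comma}\leavevmode
\begin{enumerate}[(a)]
\item The functor $J\colon\iB\to\iCat_{/\C\times\C}$ preserves limits. There is a natural equivalence $\Map_{/\C\times\C}(\C,JM)\simeq\Map(h,M)$, which for $M=h$ sends $\iota$ to $\id_h$.
\item The counit $\Col(\E(f,g))\to\E$ induces an equivalence $J(\E(f,g))\simeq(f\downarrow g)$.
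\item For $\E\in\iCat_{H\C/}$ there is a natural equivalence $G(f\downarrow g)\simeq h\times_{\E(f,g)}h$ under $h$. In particular, $GJM\simeq h\times_Mh$ for $M\in\iB_{h/}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\C$ is fibrant, every object of $\iCat_{/\C\times\C}$ is represented by a pair of enriched functors $a,b\colon\A\to\C$. The adjunctions $H\dashv\Ar$ and~\eqref{e:collage} give equivalences, natural in $\E \in \iCat_{\C\sqcup\C/}$,
\[ \Map_{/\C\times\C}(\A,(f\downarrow g))\simeq\Map_{\A\sqcup\A/}(H\A,\E)\simeq\Map_{\iBim(\A)}(h_\A,\E(fa,gb)). \]
The right hand side depends only on the bimodule $\E(f,g)$, and preserves limits in that variable. By the Yoneda lemma this proves (b) and the first claim of (a). The second claim of (a) is the case $a=b=\id_\C$.

For (c), we use Proposition~\ref{p:arrow}(2) and the fact that $G$ preserves limits:
\begin{align*}
G(f\downarrow g)&\simeq h\times_{\E(f,f)}\big(\E(f,f)\times_{\E(f,g)}\E(g,g)\big)\times_{\E(g,g)}h\\
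&\simeq h\times_{\E(f,g)}h. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:K}]
Define $K$ by pulling back along $\iota$:
\[ KM = JM\times_{Jh}\C . \]
By Lemma~\ref{l:comma}(a), $K$ preserves limits and $\Map_{/\C}(\C,KM)$ is the fiber of $\Map(h,M)\to\Map(h,h)$ over $\id_h$. This proves (1).

In (2) and (3) it suffices to construct natural maps under $h$ and under $\C$, respectively. Indeed, all the functors in the statement preserve zero objects, so naturality with respect to $M\to h$ and $\D\to\C$ supplies the compatibility with the augmentations.

By Lemma~\ref{l:comma}(c) with $M=h$, the map $G(\iota)$ is an equivalence. Hence so is its base change $GKM\to GJM$ for every $M \in \iB_{h//h}$. As $GJM\simeq h\times_Mh$, this proves (2).

For (3), let $s\colon\C\to\D$ be the section, and place $\D$ under $H\C$ through the projection $H\C\to\C$. The projection $H\D\to\D$ is adjoint to a natural map $c\colon\D\to\Ar\D$ under $\C$, which is a common section of $\ev_0$ and $\ev_1$. The cospan $\psi(\D)$ is constant, so $G(\ev_0)$ is an equivalence by Proposition~\ref{p:arrow}(2). Thus $G(c)$ is an equivalence, and $G$ inverts the natural map under $\C$
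\[ \Omega\D=\C\times_\D\D\times_\D\C\xrightarrow{\ c\ }\C\times_\D\Ar\D\times_\D\C=(s\downarrow s)\simeq JG\D , \]
where the last equivalence is Lemma~\ref{l:comma}(b). For $\D=\C$ this map is $\iota$, since it lies under $\C$. Naturality with respect to $\D\to\C$ therefore lifts it to a natural map $\gamma\colon\Omega\D\to JG\D\times_{Jh}\C=KG\D$. We have seen that $G$ inverts $KG\D\to JG\D$, so it inverts $\gamma$ as well.
\end{proof}

\subsection{Stabilization and the cotangent complex}\label{s:main}

Applying $G$ levelwise gives a right Quillen functor
\[ G_{\Sp}\colon\T_\C\Cat_\bS\lrar\T_h\Bim(\C). \]

\begin{thm}\label{t:bimodules}
The functor $G_{\Sp}$ is a right Quillen equivalence, and $\RR G_{\Sp}(L_\C)\simeq L_h[-1]$.
\end{thm}

\begin{proof}
As $G$ and $K$ preserve limits, they act levelwise on spectrum objects and give exact functors
\[ G\colon\Sp(\iCat_{\C//\C})\lrar\Sp(\iB_{h//h}),\qquad K\colon\Sp(\iB_{h//h})\lrar\Sp(\iCat_{\C//\C}). \]
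By (R1) the first of these is $\RR G_{\Sp}$.

We claim that it is conservative. Suppose that $\D\in\iCat_{\C//\C}$ satisfies $G\D\simeq0$, which means that $\C\to\D$ is a weak equivalence on mapping objects. Represent this functor by a fibration $\C'\to\D'$ between fibrant objects. The projection from the strict pullback $\C'\times_{\D'}\C'\to\C'$ is then a trivial fibration on mapping objects, and it is surjective on objects because it has a section. It is thus a weak equivalence, so $\Omega\D\simeq0$. If now $E$ is a spectrum object with $GE\simeq0$, we get $E_n\simeq\Omega E_{n+1}\simeq0$ for all $n$. An exact functor which detects zero objects is conservative, so the claim follows.

It follows that the map $\gamma$ of Proposition~\ref{p:K}(3) is an equivalence on spectrum objects. Together with Proposition~\ref{p:K}(2), this gives
\[ GK\simeq\Omega\qquad\text{and}\qquad KG\simeq\Omega \]
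on spectrum objects, where $\Omega=[-1]$ is invertible. So $G$ is an equivalence with inverse $N\mapsto K(N[1])$, and $G_{\Sp}$ is a Quillen equivalence.

Finally, for $N\in\Sp(\iB_{h//h})$, Proposition~\ref{p:K}(1) gives natural equivalences
\begin{align*}
\Map(GL_\C,N)&\simeq\Map(L_\C,K(N[1]))\simeq\Map_{/\C}(\C,K\Omega^\infty(N[1]))\\
&\simeq\Map_{/h}(h,\Omega^\infty(N[1]))\simeq\Map(L_h[-1],N).
\end{align*}
Hence $GL_\C\simeq L_h[-1]$.
\end{proof}

It remains to restate this in the language of lifts.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The underlying category of $\T\bS$ consists of the diagrams in $\bS$ indexed by $(\NN\times\NN)_*$, the category $\NN\times\NN$ with a zero object $*$ adjoined. It is tensored levelwise over $\bS$, and the projection to $\bS$ is evaluation at $*$. An enriched lift of $h$ is therefore a diagram $(\NN\times\NN)_*\to\Bim(\C)$ with value $h$ at $*$, that is, an $(\NN\times\NN)$-diagram in $\Bim(\C)_{h//h}$. This gives an isomorphism
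\[ \Fun^\bS_{/\bS}(\C^{\op}\otimes\C,\T\bS)\cong\T_h\Bim(\C), \]
along which the model structure on lifts is defined in~\cite[\S 2.1]{HNP18}. (Its trivial fibrations and fibrant objects are detected at each pair $(x,y)$, so it is also the projective structure.) Theorem~\ref{t:bimodules} now gives the Quillen equivalence in (1).

This equivalence is natural in $\C$. For a functor $u\colon\C\to\C'$, the right Quillen base change functors on the two sides are induced by the strict pullbacks $\D\mapsto\C\times_{\C'}\D$ and $M\mapsto h\times_{\C'(u,u)}M(u-,u-)$. They commute with $G$ up to canonical isomorphism, because strict pullbacks of enriched categories are computed on objects and on mapping objects.

For (2), recall that $\Sigma^\infty_{\int}$ sends $A\in\bS$ to the constant $(\NN\times\NN)$-diagram on $A\sqcup A\in\bS_{A//A}$. So $\Sigma^\infty_{\int}\circ h$ is the constant diagram on $h\sqcup h$, whereas $L_h$ is the constant diagram on $h'\sqcup h$ for a cofibrant replacement $h'\to h$. The map $h'\sqcup h\to h\sqcup h$ is a weak equivalence, as all objects of $\bS$ are cofibrant. Thus $L_h\simeq\Sigma^\infty_{\int}\circ h$, and (2) follows from Theorem~\ref{t:bimodules}.
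\end{proof}

\end{document}
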